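\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\fftp}{falsification by fellow traveler property}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{propn}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem*{cor}{Corollary}

\begin{document}

\title[Cubical groups and fellow traveling]
{Cubical groups and the falsification by fellow traveler property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an acylindrically hyperbolic group acting geometrically on a graph with the \fftp\ has a Cayley graph with this property. In particular, rank one cubical groups have regular geodesics and rational growth for some generating set. We also find a finite index subgroup of a product of two free groups that fails the property for every generating set.
\end{abstract}

\maketitle

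\section{Introduction}

Neumann and Shapiro \cite{NS} extracted the \fftp\ from Cannon's work on hyperbolic groups \cite{Cannon}. A Cayley graph with this property has a regular language of geodesics and a rational growth series \cite{NS}. It is also almost convex, and the group is of type F$_3$ \cite{Elder}. The property is sensitive to the choice of generators, so a group is said to have it if one of its Cayley graphs does. Known examples include hyperbolic and virtually abelian groups \cite{NS}, Garside groups \cite{Holt}, Dyer groups \cite{Howarth}, and groups hyperbolic relative to groups with the property \cite{AC}.

The definition makes sense for any graph \cite{Antolin}, and it is often easy to check for a graph on which a group acts geometrically, such as the 1-skeleton of a CAT(0) cube complex. The difficulty is to pass from that graph to a Cayley graph. Noskov \cite{Noskov} treated cubical groups whose action is simply transitive on vertices. To our knowledge it has remained open whether all cubical groups have the property, and whether the property passes to subgroups of finite index.

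We settle both questions. Theorem \ref{main} shows that an acylindrically hyperbolic group can always pass from the graph to a Cayley graph. By rank rigidity \cite{CS}, a group acting geometrically on a CAT(0) cube complex therefore has the property, and so has rational growth for some generating set, unless it preserves a product subcomplex. Theorem \ref{product} shows that the exception is necessary: a subgroup of index $343$ in the square of a free group fails the property for every generating set. So both questions have negative answers in general, and positive answers for acylindrically hyperbolic groups. We do not determine which groups acting on products have the property, nor whether our example has rational growth.

The method comes from Elder's proof of the F$_3$ property \cite{Elder}. There a geodesic is carried along a path of endpoints, and the resulting ``tear'' is closed by shortening one path repeatedly, each step moving it a bounded distance. We use these two moves to show that Morse geodesics are strongly contracting, to patch geodesics together after orbits have been merged, and to reach a contradiction in the product case.

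\section{Fellow traveling and contraction}

Graphs are connected, simplicial and locally finite, and generating sets are finite and symmetric. An action is {\em geometric} if it is proper and cocompact. For an edge path $\gamma$ we write $\gamma(t)$ for the vertex reached at time $t$, which is the endpoint once $t\geq|\gamma|$. Two paths {\em $k$-fellow travel} if they are within $k$ of each other at all times. The {\em excess} of a path is its length minus the distance between its endpoints.

\begin{defn}
A graph has the {\em \fftp} with constant $k\geq1$ if every path of positive excess $k$-fellow travels a shorter path with the same endpoints.
\end{defn}

The first lemma records the two moves from \cite{Elder}; see also \cite[Section 3]{AC}.

\begin{lem}\label{moves}
Let $Y$ have the \fftp\ with constant $k$, and put $\kappa=4k+1$.
\begin{enumerate}
\item A path of excess $E$ begins a sequence of at most $E+1$ paths, with the same endpoints and decreasing lengths, in which consecutive paths $k$-fellow travel and the last is a geodesic.
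\item If $\gamma$ is a geodesic from $p$ to $q$, and $p',q'$ are within $\ell$ of $p,q$ respectively, then some geodesic from $p'$ to $q'$ $\kappa\ell$-fellow travels $\gamma$.
\end{enumerate}
\end{lem}

\noindent Proof:
For (1), apply the definition until the excess is zero. For (2), the path $[p',p]\,\gamma\,[q,q']$ has excess at most $4\ell$ and $\ell$-fellow travels $\gamma$, so (1) applies.
\hfill$\Box$

\begin{lem}\label{criterion}
Suppose there is a constant $K$ such that, for every geodesic $\gamma$ from $p$ to $q$ and every neighbor $q'$ of $q$, some geodesic from $p$ to $q'$ $K$-fellow travels $\gamma$. Then the graph has the \fftp.
\end{lem}

\noindent Proof:
The shortest non-geodesic prefix of a path is a geodesic followed by one edge. Replace it by the geodesic that the hypothesis provides. The new path is shorter by $1$ or $2$, and $(K+2)$-fellow travels the old one.
\hfill$\Box$

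\medskip
The 1-skeleton of a CAT(0) cube complex satisfies this criterion. If $q'$ is farther from $p$ than $q$ is, extend $\gamma$. Otherwise the medians of $p,\gamma(t),q'$ trace out a geodesic from $p$ to $q'$, and each is within $1$ of $\gamma(t)$.

A geodesic $J$ is {\em $M$-Morse}, for a function $M$, if every $(\lambda,\lambda)$-quasigeodesic with endpoints on $J$ lies within $M(\lambda)$ of $J$. We need the following theorem of Aougab, Durham and Taylor \cite[Section 3]{ADT}, on a notion due to Dru\c tu, Mozes and Sapir.

\begin{quote}
{\em For each $M$ and $C$ there is $R_0$ such that, if $J$ is $M$-Morse and $a,b\in J$, every path from $a$ to $b$ of length less than $C\,d(a,b)$ comes within $R_0$ of the middle third of $[a,b]\subset J$.}
\end{quote}

A {\em projection} of a vertex to $J$ is any nearest vertex of $J$. The next proposition says that Morse geodesics are strongly contracting. The corresponding statement is known for Garside groups \cite{CW} and for injective spaces \cite{SZ}.

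\begin{propn}\label{contract}
Let $Y$ have the \fftp\ with constant $k$, and let $J$ be an $M$-Morse geodesic segment. There is $D\geq1$, depending only on $k$ and $M$, such that the following hold for all vertices $p,q$ with projections $e,e'$ to $J$.
\begin{enumerate}
\item If $q\in J$, every geodesic from $p$ to $q$ passes within $D$ of $e$.
\item If $d(e,e')\geq D$, every geodesic from $p$ to $q$ passes within $D$ of both $e$ and $e'$.
\end{enumerate}
In particular $d(e,e')\leq d(p,q)+2D$.
\end{propn}

\noindent Proof:
Identify the vertices of $J$ with an interval of integers. Put $K=2\kappa$ and $\epsilon=1/(1200K)$. Take $R_0$ for $C=4/\epsilon+1$, fix an integer $R\geq R_0+2$, and set
$$s=1000(R+\kappa),\qquad r=12Ks,\qquad \eta=\epsilon r=s/100.$$

We begin with two estimates near $J$. The first is:

\begin{itemize}
\item[$(*)$] If a geodesic $\sigma$ has both endpoints within $r$ of $J$, and all its vertices are at distance at least $R$ from $J$, then any projections $a,b$ of its endpoints satisfy $|a-b|\leq\eta$.
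\end{itemize}

Suppose not, and join $a$ and $b$ to the endpoints of $\sigma$ by geodesics. This gives a path from $a$ to $b$ of length at most $4r+|a-b|<C|a-b|$. One of its points is within $R_0$ of the middle third of $[a,b]$. That point is not on $\sigma$, so it is on a joining geodesic, and hence within $R_0$ of $a$ or $b$. Thus $|a-b|\leq6R_0\leq\eta$, a contradiction.

For the second, let $d(x,J)\leq r$, let $e$ be a projection of $x$, and let $m\in J$. Apply $(*)$ to a geodesic from $x$ to $m$, stopped at its first vertex within $R$ of $J$. Since $2R\leq\eta$, we get
\begin{equation}\label{formula}
0\leq d(x,J)+|m-e|-d(x,m)\leq2\eta .
\end{equation}

\medskip\noindent\textbf{Moving the endpoint along $J$}

\noindent Fix $p$ and put $h(m)=d(p,m)$ for $m\in J$. Let $\gamma$ be a geodesic from $p$ to a vertex $z$ with $d(z,m)\leq R$. Let $x$ be the vertex of $\gamma$ at distance $10Ks$ from $z$, or $x=p$ if $\gamma$ is shorter than that. Let $f$ be a projection of $x$. We claim that
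\begin{equation}\label{vee}
h(m')-h(m)\geq|m'-f|-|m-f|-4\eta
\quad\text{if } m'\in J,\ |m'-m|\leq s.
\end{equation}

By Lemma \ref{moves}(2), some geodesic from $p$ to $m'$ $Ks$-fellow travels $\gamma$. Let $x'$ be its vertex at the time when $\gamma$ is at $x$, and let $f'$ be a projection of $x'$. Both $x$ and $x'$ are within $r$ of $J$. Since $x'$ lies on a geodesic from $p$ to $m'$, estimate \eqref{formula} gives
$$h(m')-h(m)\geq d(x',m')-d(x',m)\geq|m'-f'|-|m-f'|-2\eta .$$
There are three cases.
\begin{itemize}
\item If $x=p$, then $x'=p$ and we may take $f'=f$.
\item If $d(x,J)\geq2Ks$, then $(*)$ applied to $[x,x']$ gives $|f-f'|\leq\eta$.
\item Otherwise $|f-m|\geq7Ks$ and $|f-f'|\leq6Ks$. So $f$ and $f'$ lie on the same side of $m$, at distance at least $s$, and replacing $f'$ by $f$ changes nothing.
\end{itemize}
In each case \eqref{vee} follows.

\medskip\noindent\textbf{Entry points}

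\noindent Call $m\in J$ an {\em entry point} if it is a projection of the first vertex $z$ within $R$ of $J$ on some geodesic starting at $p$. Every projection of $p$ is an entry point. For an entry point $m$, apply \eqref{vee} to this geodesic stopped at $z$. By $(*)$ we may take $|f-m|\leq\eta$, so
$$h(m')\geq h(m)+|m'-m|-6\eta\quad\text{if } |m'-m|\leq s.$$

Suppose $m_1$ and $m_2\geq m_1+s$ are entry points, and let $m$ maximize $h$ on $[m_1,m_2]$. Then $h(m)\geq h(m_i)+s-6\eta$ for $i=1,2$. As $h$ is 1-Lipschitz, $m$ is at least $s/2$ from both ends. Apply \eqref{vee} to a geodesic ending at $m$, with $m'=m\pm s/2$ on the side away from $f$. This gives $h(m')>h(m)$, a contradiction.

So entry points differ by less than $s$, and we have shown:

\begin{itemize}
\item[$(**)$] A geodesic starting at $p$ that has a vertex within $R$ of $J$ passes within $2s$ of every projection of $p$.
\end{itemize}

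This proves (1) with $D=20s$.

\medskip\noindent\textbf{Moving the endpoint away from $J$}

\noindent Suppose $|e-e'|\geq20s$, and let $e'=q_0,q_1,\dots,q_n=q$ be a geodesic. Each $q_i$ has $e'$ as a projection. We show by induction that every geodesic from $p$ to $q_i$ has a vertex within $R$ of $J$. This is clear for $i=0$.

Let $\sigma$ be a geodesic from $p$ to $q_{i+1}$. It $\kappa$-fellow travels a geodesic from $p$ to $q_i$. By induction and $(**)$, applied from each end, the latter passes within $2s$ of $e$ and of $e'$. So $\sigma$ has vertices within $3s$ of $e$ and of $e'$. Their projections are at least $8s$ apart, so by $(*)$ the geodesic $\sigma$ has a vertex within $R$ of $J$. This completes the induction, and (2) follows from $(**)$.
\hfill$\Box$

\section{The main theorem}

Suppose a group acts freely on the vertices of a graph. The graph is a Cayley graph exactly when there is one orbit of vertices. We will reduce the number of orbits by identifying the two ends of each translate of a long geodesic. The following lemma supplies the geodesic. A subgroup is {\em Morse} if quasigeodesics with endpoints in it stay within a distance of it that depends only on their constants.

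\begin{lem}\label{segment}
Let $G$ act geometrically, and freely on vertices, on a graph $Y$ with the \fftp. Suppose $G$ contains an undistorted, Morse, malnormal free subgroup $H$ of rank two. For any vertices $u,v$ there are a geodesic $J$ from $u$ to a vertex of $Gv$ and a constant $D$ such that:
\begin{itemize}
\item the conclusions of Proposition \ref{contract} hold for $J$ and $D$;
\item for $g\neq1$, the projections of $gJ$ to $J$ have diameter at most $D$;
\item $|J|\geq50D$.
\end{itemize}
\end{lem}

\noindent Proof:
Let $a,b$ be a basis of $H$ and put $w=b\,a\,b\,a^2\,b\cdots a^n b$. Let $J$ be a geodesic from $u$ to $wv$. All constants below are independent of $n$.

Write $[1,w]$ for the segment in the Cayley tree of $H$. As $H$ is undistorted, $[1,w]u$ is a uniform quasigeodesic, and $|J|$ grows like $n^2$. A quasigeodesic with endpoints on $[1,w]u$ stays near $Hu$. It therefore tracks a quasigeodesic in the tree, and so stays near $[1,w]u$. Hence $J$ is uniformly Morse and at bounded Hausdorff distance from $[1,w]u$. Proposition \ref{contract} holds for $J$ with a uniform constant $D_0$, and so with any larger one. It suffices to show that the projections of $gJ$ to $J$ have diameter $O(n)$ for $g\neq1$.

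Suppose two of these projections are $\Delta\geq D_0$ apart. Then $gJ$ passes within $D_0$ of both. So there are $h_1,h_2,h_1',h_2'\in[1,w]$ such that $d(h_1u,h_2u)\geq\Delta-O(1)$ and the elements $f_j=h_j^{-1}gh_j'$ lie in a fixed finite set.

If $g\notin H$, then $f_2\notin H$ and $h_2^{-1}h_1\in H\cap f_2Hf_1^{-1}$. This intersection has at most one element, by malnormality. So $\Delta$ is bounded.

If $g\in H$, then $[1,w]$ and $g[1,w]$ come uniformly close in the tree at $h_1$ and at $h_2$. So they share a segment of length at least $|h_2^{-1}h_1|-O(1)$. Since $w$ is a positive word and $g\neq1$, this segment spells a word that occurs in two different places in $w$. Such a word contains at most one $b$, so has length at most $2n+1$. Thus $\Delta=O(n)$.
\hfill$\Box$

\begin{thm}\label{main}
Let $G$ be an acylindrically hyperbolic group acting geometrically on a graph with the \fftp. Then $G$ has the \fftp\ for some generating set.
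\end{thm}

\noindent Proof:
After making the action free, we merge two orbits at a time. A geodesic in the merged graph consists of geodesics in the old graph separated by jumps. We will show that geodesics with nearby endpoints pass near each other's jumps. Between the jumps we can then use Lemma \ref{moves}.

\medskip\noindent\textbf{Making the action free}

\noindent By \cite[Theorem 2.24]{DGO} and \cite{Osin}, the group $G$ has a finite normal subgroup $N$ and a hyperbolically embedded subgroup $H\times N$, where $H$ is free of rank two. Hyperbolically embedded subgroups are almost malnormal \cite[Proposition 4.33]{DGO}, and are undistorted and Morse \cite{Sisto}. So the image of $H$ in $G/N$ is as required in Lemma \ref{segment}.

If $Y$ is the given graph, then $Y/N$ satisfies Lemma \ref{criterion}. To see this, lift a geodesic of $Y/N$ to a geodesic from $p$ to $q$. Given a neighbor of its endpoint, choose the lift $q'$ nearest to $p$. The orbits of $N$ have uniformly bounded diameter, so $d(q,q')$ is bounded. Now apply Lemma \ref{moves}(2) and project.

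A {\em blow-up} of a graph replaces each vertex by a nonempty finite set, and joins two distinct new vertices when they lie over equal or adjacent vertices. Geodesics of length at least two project to geodesics, and nontrivial geodesics lift with any prescribed endpoints. So a blow-up of a graph satisfying Lemma \ref{criterion} satisfies it too.

Let $v_1,\dots,v_m$ represent the orbits of vertices in $Y/N$. The map $(g,j)\mapsto gv_j$ defines a blow-up with vertex set $G/N\times\{1,\dots,m\}$, and $G/N$ acts freely on this set. Moreover, a suitable blow-up of any Cayley graph of $G/N$ is a Cayley graph of $G$. We may therefore replace $G$ by $G/N$, and assume that the hypotheses of Lemma \ref{segment} hold.

\medskip\noindent\textbf{Merging two orbits}

\noindent If $Y$ has one orbit of vertices we are done. Otherwise take $J$ and $D$ from Lemma \ref{segment}, with the ends of $J$ in different orbits, and put $\Lambda=|J|$. Form $Y'$ by identifying the two ends of $gJ$ for every $g\in G$. Then $G$ acts geometrically on $Y'$, freely on vertices, with one orbit fewer. The map $Y\to Y'$ is a quasi-isometry. By induction it suffices to verify Lemma \ref{criterion} for $Y'$.

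For each translate $I$ of $J$ choose a projection map $\pi_I$. Write $d_I(S,S')$ for the diameter of $\pi_I(S\cup S')$. This satisfies the triangle inequality. For distinct translates $I,I'$ and any vertex $w$ we have
\begin{equation}\label{behrstock}
\min\{d_I(w,I'),\,d_{I'}(w,I)\}\leq4D.
\end{equation}
Indeed, suppose $d_I(w,I')>4D$, and put $w'=\pi_{I'}(w)$. Then $d_I(w,w')\geq D$, so a geodesic from $w$ to $w'$ has a vertex $z$ within $D$ of some $z'\in I$. Now $w'$ is a projection of $z$ to $I'$, so it is within $3D$ of $\pi_{I'}(z')$. This gives $d_{I'}(w,I)\leq4D$. Inequality \eqref{behrstock} is Behrstock's \cite{Behrstock}, and our use of it follows the theory of projection complexes \cite{BBF}.

\medskip\noindent\textbf{Jumps have large projections}

\noindent Let $\gamma$ be a geodesic in $Y'$, and let $x,y\in Y$ be any lifts of its endpoints. Lifting the edges of $\gamma$ gives a sequence
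$$\sigma_0,\ J_1,\ \sigma_1,\ \dots,\ J_n,\ \sigma_n$$
from $x$ to $y$. Here each $\sigma_i$ is a geodesic in $Y$, possibly trivial. Each $J_i$ is a translate of $J$, which we call a {\em jump}, joining the end of $\sigma_{i-1}$ to the start of $\sigma_i$. The jumps are distinct because $\gamma$ repeats no vertex. Put $J_0=\{x\}$ and $J_{n+1}=\{y\}$.

Parameterize $J_i$ by $[0,\Lambda]$ in the direction of travel. Let $x_i$ be the start of $\sigma_{i-1}$ and $y_i$ the end of $\sigma_i$, with projections $\alpha,\beta$ to $J_i$. By Proposition \ref{contract}(1),
$$|\sigma_{i-1}|+|\sigma_i|\geq d(x_i,J_i)+\alpha+d(y_i,J_i)+(\Lambda-\beta)-4D.$$
Since $\gamma$ is a geodesic in $Y'$, we also have
$$|\sigma_{i-1}|+|\sigma_i|\leq d(x_i,y_i)\leq d(x_i,J_i)+|\beta-\alpha|+d(y_i,J_i).$$
Hence $\beta-\alpha\geq\Lambda/2-2D$, and so $d_{J_i}(J_{i-1},J_{i+1})\geq\Lambda/2-2D$.

We claim that $d_{J_i}(x,J_{i-1})\leq4D$ for $1\leq i\leq n$. This is trivial for $i=1$. If it holds for some $i<n$, then $d_{J_i}(x,J_{i+1})\geq\Lambda/2-6D>4D$, and \eqref{behrstock} gives it for $i+1$. In the same way $d_{J_i}(y,J_{i+1})\leq4D$. Therefore
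\begin{equation}\label{large}
d_{J_i}(x,y)\geq\Lambda/2-10D\qquad(1\leq i\leq n).
\end{equation}

\medskip\noindent\textbf{Large projections force a visit}

\noindent Let $I$ be any translate of $J$ with $d_I(x,y)\geq\Lambda/2-13D$. We show that some $\sigma_i$ passes within $D$ of $I$. This is clear if $I$ is a jump, so assume it is not.

For $1\leq i\leq n$, inequality \eqref{large} shows that $d_{J_i}(x,I)$ or $d_{J_i}(y,I)$ exceeds $4D$. By \eqref{behrstock},
$$d_I(x,J_i)\leq4D\qquad\text{or}\qquad d_I(y,J_i)\leq4D.$$
The first alternative holds for $i=0$ and the second for $i=n+1$. So for some $i$ the first holds for $J_i$ and the second for $J_{i+1}$. The endpoints of $\sigma_i$ then have projections to $I$ at least $\Lambda/2-21D\geq D$ apart, and Proposition \ref{contract}(2) applies.

\medskip\noindent\textbf{Patching}

\noindent Let $\gamma,\gamma'$ be geodesics in $Y'$ with the same start and adjacent ends. Lift them to run from $x$ to $y$ and from $x$ to $y'$, with $y,y'$ adjacent in $Y$. Then $d_I(y,y')\leq3D$ for every $I$.

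By the last two steps, each of $\gamma,\gamma'$ passes within $D+\Lambda$ of every vertex at which the other jumps. They are geodesics with a common start, so $\gamma(t)$ and $\gamma'(t)$ are within $2(D+\Lambda)$ whenever either jumps at time $t$. The same holds at $t=0$ and at $t=T:=\min\{|\gamma|,|\gamma'|\}$.

Cut $[0,T]$ at all the jump times. On each piece, both paths are images of geodesics in $Y$. The corresponding endpoints of these geodesics are within a uniform distance $\ell$ in $Y$, because $Y\to Y'$ is a quasi-isometry. By Lemma \ref{moves}(2), we can replace the piece of $\gamma'$ by a geodesic of $Y$ with the same endpoints that $\kappa\ell$-fellow travels the piece of $\gamma$. This does not change its length.

Doing this on every piece gives a geodesic in $Y'$, with the endpoints of $\gamma'$, that $(\kappa\ell+2)$-fellow travels $\gamma$. So Lemma \ref{criterion} holds for $Y'$.
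\hfill$\Box$

\begin{cor}
Let $G$ act geometrically on a CAT(0) cube complex. Suppose that no $G$-invariant convex subcomplex is a product of two unbounded subcomplexes. Then $G$ has a generating set with the \fftp. For this generating set the language of geodesics is regular, the growth series is rational, and the Cayley graph is almost convex.
\end{cor}

\noindent Proof:
We may assume $G$ is not virtually cyclic. By \cite[Theorem A]{CS}, some element acts as a rank one isometry on an invariant convex subcomplex. So $G$ is acylindrically hyperbolic \cite{Osin}, and Theorem \ref{main} applies to the 1-skeleton. The remaining statements are from \cite{NS} and \cite{Elder}.
\hfill$\Box$

\begin{cor}
If an acylindrically hyperbolic group has the \fftp, then so does every subgroup of finite index.
\end{cor}

\noindent Proof:
The subgroup is acylindrically hyperbolic and acts geometrically on the same Cayley graph.
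\hfill$\Box$

\section{Products of trees}

Let $F$ be free of rank three, let $T$ be its Cayley tree, and write $[f]\in\Z^3$ for the abelianization of $f\in F$. The standard Cayley graph of $F\times F$ is the 1-skeleton of $T\times T$, so it has the \fftp. Define
$$G=\{(g_1,g_2)\in F\times F:\ [g_1]\equiv[g_2]\pmod 7\}.$$
This subgroup has index $343$ and acts geometrically on $T\times T$.

\begin{thm}\label{product}
No generating set of $G$ has the \fftp.
\end{thm}

\noindent Proof:
Suppose $X$ has the property with constant $k$. We will construct elements for which an efficient path must change coset at prescribed places in each tree. A single letter can make the change in both trees at once, so efficient paths keep their two coordinates in step, up to a discrete shift. We then exhibit a path of bounded excess with the wrong shift, and show that repeated shortening cannot correct it.

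For a word $w$, let $w_1,w_2\in F$ be the coordinates of its value. Its $i$th {\em shadow} is the path in $T$ that joins the $i$th coordinates of successive vertices by geodesics. Let $L$ bound the length in $F$ of the coordinates of letters of $X$.

\medskip\noindent\textbf{Fast letters}

\noindent Let $P\subset\R^3\times\R^3$ be the convex hull of the points $([x_1],[x_2])$ for $x\in X$. It contains $0$ in its interior. If $P$ has a vertex $(a_1,a_2)$ with $a_1,a_2\neq0$, choose that vertex. Otherwise every vertex has the form $(a_1,0)$ or $(0,a_2)$, and both forms occur. The 1-skeleton of $P$ is connected, so we can choose an edge from some $(a_1,0)$ to some $(0,a_2)$.

Let $\chi$ be a linear functional with $\chi\leq1$ on $P$ and equality exactly on the chosen face. Regard $\chi$ as a homomorphism on $G$, and define the {\em cost} of a word by $\delta(w)=|w|-\chi(w)$. Cost is additive and non-negative. For words with the same value, the difference in length equals the difference in cost. Call a letter or word {\em fast} if it has cost zero, and {\em slow} otherwise. Let $\delta_0$ be the least cost of a slow letter.

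For $i=1,2$ choose homomorphisms $\theta_i,\lambda_i\colon F\to\R$ with
$$\theta_i(a_i)=1,\qquad \ker\lambda_i=\{f:[f]\in\R a_i\}.$$
We apply these to elements of $G$ through the $i$th coordinate. Every fast letter satisfies
$$\lambda_1=\lambda_2=0,\qquad\theta_1,\theta_2\geq0,\qquad\theta_1+\theta_2\geq1,$$
and for each $i$ some fast letter has $\theta_i=1$.

Choose a surjection $\psi\colon\Z^3\to\Z/7$ that kills $\Z^3\cap\R a_1$ and $\Z^3\cap\R a_2$. It defines a surjection on $G$ by $\psi(g)=\psi[g_1]=\psi[g_2]$. If $\lambda_i(g)=0$ for either $i$, then $\psi(g)=0$. In particular $\psi$ kills the fast letters. Let $z$ be a letter of least cost $c>0$ among those with $\psi\neq0$. Rescale $\psi$ so that $\psi(z)=1$.

\medskip\noindent\textbf{Extreme tracks}

\noindent Fix $i$. Let $e\in F$ be the $i$th coordinate of a fast letter with $\theta_i=1$, and let $A$ be its axis in $T$. A {\em track} is a pair $(f,w)$, with $f\in F$ and $w$ a fast word, such that $fw_if^{-1}$ is a positive power of $e$. The chosen letter gives a track with $f=1$.

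For any track, the shadow of $w$ started at $f$ meets $A$. The function $\lambda_i$ is unchanged by fast letters. It takes finitely many values on the $L$-neighborhood of $A$, since $\lambda_i(e)=0$. So $\lambda_i(f)$ takes finitely many values as $(f,w)$ ranges over all tracks. Choose tracks $(f_+,w_+)$ and $(f_-,w_-)$ that maximize and minimize it.

Let $m$ be the number of vertices in a ball of radius $L$ in $T$. We claim:

\begin{itemize}
\item[$(\dagger)$] If the shadow of a fast word started at $f$ passes through a vertex $x\in A$ and later through $e^mx$, then $\lambda_i(f_-)\leq\lambda_i(f)\leq\lambda_i(f_+)$.
\end{itemize}

Indeed, the shadow passes through $x,ex,\dots,e^mx$ in order. So the path has vertices, in order, whose $i$th coordinates $f_0,\dots,f_m$ are within $L$ of these points. Two of the elements $e^{-j}f_j$ coincide. The subword between the corresponding vertices gives a track starting at some $f_j$, and $\lambda_i(f_j)=\lambda_i(f)$.

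\medskip\noindent\textbf{Constructing the target}

\noindent For a large integer $n$, let $B$ be the word $w_+^nw_-^n$ for $i=1$ followed by the word $w_+^nw_-^n$ for $i=2$. For positive integers $a$ and $N$ put
$$W_N=(B^az)^{N-1}B^a,$$
and let $g_N$ be its value. Number the {\em blocks} $B^a$ from $0$ to $N-1$. At every vertex of block $j$ we have $\psi=j$. In this step, $O(1)$ is independent of $n$, $a$ and $N$.

Fix $i$, and consider one of the factors $w_\pm^n$ belonging to $i$, starting at a vertex $g$. Its shadow is the translate by $g_if_\pm^{-1}$ of a path from $f_\pm$ to $e^{dn}f_\pm$, where $d=\theta_i(w_\pm)\geq1$. Let $x$ be the vertex of $A$ nearest to $f_\pm$, and put $l=\lfloor dn/2\rfloor$. The {\em mark} of this factor is the translate of the segment $[e^lx,e^{l+m}x]$. On the mark, $\theta_i=\theta_i(g)+dn/2+O(1)$.

For large $n$, the function $\theta_i$ never falls by more than $O(1)$ along the shadow of $W_N$. This is because only the letter $z$ can decrease it, and $\theta_i(B)\geq2n$. So for large $n$ the shadow of $W_N$ meets each mark only during the factor that it belongs to. It follows that the marks lie on the geodesic in $T$ from $1$ to the $i$th coordinate of $g_N$, in their given order and direction. We may assume they are more than $L$ apart.

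Now let $\gamma$ be any word for $g_N$. Its shadow visits the vertices of that geodesic for the first time in order. Each copy of $B$ has two marks for the index $i$. Define its {\em crossing} to be the shortest subword of $\gamma$ that covers the shadow from its first arrival at the first mark to its first arrival at the end of the second. The crossings of different copies have no letter in common, and they occur in order.

Suppose the crossing of a copy of $B$ is fast. Let the copy start at $g$ and the crossing at $h$. Applied at the first mark, $(\dagger)$ gives
$$\lambda_i(f_+g_i^{-1}h_i)\leq\lambda_i(f_+),$$
so $\lambda_i(h)\leq\lambda_i(g)$. Applied at the second mark, it gives $\lambda_i(h)\geq\lambda_i(g)$. Hence $\psi(h)=\psi(g)$. Also $h_i$ is within $L$ of the first mark, so for large $n$ we have $\theta_i(g)\leq\theta_i(h)\leq\theta_i(gBz)$.

Fix such an $n$. Put $\Theta_i=\theta_i/\theta_i(B^az)$, and let $\epsilon$ be the maximum of $|\Theta_i(x)|$ over $x\in X$ and $i=1,2$. Fix $a$ so large that
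$$a\delta_0\geq3c\qquad\text{and}\qquad\epsilon<\frac1{2k+4}.$$
Let $I_j$ be the subword of $\gamma$ spanning the $a$ crossings of block $j$. If one of these crossings is fast, then $I_j$ contains a vertex $h$ with
$$\psi(h)=j,\qquad j\leq\Theta_i(h)\leq j+1.$$
Choose one such vertex and call it {\em station $j$} for the index $i$. If no crossing is fast, then $\delta(I_j)\geq3c$, and we say that station $j$ is {\em missing}.

\medskip\noindent\textbf{Counting the cost}

\noindent The subword between stations $j$ and $j+1$ changes $\psi$, so it costs at least $c$. If stations $j$ and $j'\geq j+2$ exist and all those between are missing, the subword between them costs at least
$$3c(j'-j-1)\geq c(j'-j)+c(j'-j-1).$$
Each missing station before the first or after the last existing one contributes $3c$. Adding up,
\begin{equation}\label{count}
\delta(\gamma)\geq(N-1)c+c\cdot\#\{\text{missing stations}\}.
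\end{equation}
Since $\delta(W_N)=(N-1)c$, the word $W_N$ is a geodesic.

Fix $E$, and suppose $\gamma$ has excess at most $E$. From now on {\em bounded} means bounded independently of $N$ and $\gamma$. Say that gap $j$ is {\em tight}, for the index $i$, if stations $j$ and $j+1$ exist and the subword between them costs exactly $c$. A tight gap contains exactly one slow letter. The possible costs form a discrete set. So the sum that gave \eqref{count} shows that only boundedly many gaps are not tight. Hence only boundedly many slow letters lie outside the tight gaps.

The slow letters cut $\gamma$ into fast subpaths, possibly trivial, which we call {\em runs}. Runs have bounded length. To see this, take the last station at or before the start of a run and the first at or after its end, using an endpoint of $\gamma$ if there is none. At most two of the gaps between them are tight. So $\theta_i$ differs by a bounded amount at these two vertices, and boundedly many slow letters lie between them. Thus $\theta_i$ rises by a bounded amount along the run. This holds for both $i$, and each fast letter raises $\theta_1+\theta_2$ by at least $1$.

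Call a run {\em good} if, for each $i$, it contains a station $j_i$ such that gaps $j_i-1$ and $j_i$ are tight. The number of runs exceeds $N$ by a bounded amount. For each $i$, all but boundedly many $j$ have gaps $j-1$ and $j$ tight, and these stations lie in distinct runs. So all but boundedly many runs are good.

The function $\psi$ is constant on a run, so a good run has $j_1\equiv j_2\pmod7$. Comparing with the two neighboring stations gives $j_i-1-\epsilon\leq\Theta_i\leq j_i+2+\epsilon$ along it. Put $\Theta=\Theta_1-\Theta_2$, and for $q\in\Z$ define {\em band $q$} to be the interval
$$[\,7q-3-2\epsilon,\ 7q+3+2\epsilon\,].$$
We have shown the first of the following two statements.

\begin{enumerate}
\item If $\gamma$ has excess at most $E$, then $\Theta(\gamma(t))$ lies in a band for all but boundedly many $t\leq|\gamma|$.
\item If $\gamma$ is a geodesic, then $\Theta(\gamma(t))$ lies in band $0$ for all but boundedly many $t\leq|\gamma|$.
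\end{enumerate}

For the second, note that a geodesic has equality in \eqref{count}, with no missing stations. Every gap is then tight and there are exactly $N$ runs. The $j$th run contains station $j$ for both indices, so $j_1=j_2$.

\medskip\noindent\textbf{A path with the wrong shift}

\noindent Let $u=(B^az)^7$. Then $[u_1],[u_2]\in7\Z^3$, so $(u_1,1)$ and $(1,u_2)$ lie in $G$. Choose words $\alpha$ and $\beta$ for them. For $N=7M+1$, the word
$$\gamma_0=\alpha\,u^{M-1}\beta\,B^a$$
represents $g_N$. Its excess is $E=|\alpha|+|\beta|-|u|$, which does not depend on $M$. We have $\Theta(\alpha)=7$, and $u^{M-1}$ is a prefix of the geodesic $W_N$. So by (2), $\Theta(\gamma_0(t))$ lies in band $1$ for all but boundedly many $t\leq|\gamma_0|$.

By Lemma \ref{moves}(1) there are words $\gamma_0,\gamma_1,\dots,\gamma_r$ for $g_N$, with $r\leq E$, such that each has excess at most $E$, consecutive ones $k$-fellow travel, and $\gamma_r$ is a geodesic. For large $M$ there is a time $t\leq|\gamma_r|$ that is exceptional for none of them.

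Each $\Theta(\gamma_j(t))$ then lies in a band. Consecutive values differ by at most $2k\epsilon$, which is less than the distance $1-4\epsilon$ between bands. So they all lie in the same band. But the first lies in band $1$ and the last in band $0$, a contradiction.
\hfill$\Box$

\medskip
Antol\'in and Ciobanu \cite{AC} proved that a relatively hyperbolic group has the property whenever its peripheral subgroups do. Our two theorems together show that the converse fails.

\begin{cor}
The \fftp\ passes neither to subgroups of finite index nor to free factors.
\end{cor}

\noindent Proof:
The group $G$ of Theorem \ref{product} has finite index in $F\times F$. The group $G*\Z$ is acylindrically hyperbolic. It is also the fundamental group of a compact nonpositively curved cube complex, namely the wedge of $(T\times T)/G$ with a circle. So it has the property, by Theorem \ref{main}.
\hfill$\Box$

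\begin{thebibliography}{99}

\bibitem{Antolin} Y. Antol\'in, {\em Counting subgraphs in fftp graphs with symmetry}, arXiv:1802.05213.

\bibitem{AC} Y. Antol\'in and L. Ciobanu, {\em Finite generating sets of relatively hyperbolic groups and applications to geodesic languages}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{ADT} T. Aougab, M. G. Durham and S. J. Taylor, {\em Pulling back stability with applications to Out$(F_n)$ and relatively hyperbolic groups}, J. London Math. Soc. 96 (2017).

\bibitem{Behrstock} J. Behrstock, {\em Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, {\em Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).

\bibitem{CW} M. Calvez and B. Wiest, {\em Morse elements in Garside groups are strongly contracting}, Algebr. Geom. Topol. 24 (2024).

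\bibitem{Cannon} J. W. Cannon, {\em The combinatorial structure of cocompact discrete hyperbolic groups}, Geom. Dedicata 16 (1984).

\bibitem{CS} P.-E. Caprace and M. Sageev, {\em Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. 21 (2011).

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, {\em Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem{Elder} M. J. Elder, {\em Finiteness and the falsification by fellow traveler property}, Geom. Dedicata 95 (2002), 103--113.

\bibitem{Holt} D. F. Holt, {\em Garside groups have the falsification by fellow-traveller property}, Groups Geom. Dyn. 4 (2010).

\bibitem{Howarth} M. Howarth, {\em Dyer groups have the falsification by fellow-traveller property}, arXiv:2602.18220.

\bibitem{NS} W. D. Neumann and M. Shapiro, {\em Automatic structures, rational growth, and geometrically finite hyperbolic groups}, Invent. Math. 120 (1995).

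\bibitem{Noskov} G. A. Noskov, {\em Growth of certain non-positively curved cube groups}, European J. Combin. 21 (2000).

\bibitem{Osin} D. Osin, {\em Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{Sisto} A. Sisto, {\em Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. 283 (2016).

\bibitem{SZ} A. Sisto and A. Zalloum, {\em Morse subsets of injective spaces are strongly contracting}, arXiv:2208.13859.

\end{thebibliography}

\end{document}
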